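\documentclass[11pt,leqno]{amsart}

\usepackage{amsmath,amssymb,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\C{{\mathbb C}}
\def\N{{\mathbb N}}
\def\R{{\mathbb R}}
\def\CE{{\mathcal E}}
\def\CF{{\mathcal F}}
\def\CG{{\mathcal G}}
\def\CO{{\mathcal O}}
\def\CS{{\mathcal S}}
\def\CU{{\mathcal U}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\MS}{MS}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\dist}{dist}

\title[Spectral projection for barrier-top resonances]
{A short proof of the asymptotics of the spectral projection for barrier-top resonances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bony, Fujii\'e, Ramond and Zerzeri which describes the generalized spectral projection at a simple barrier-top resonance of a semiclassical Schr\"odinger operator. We divide the resonant state by its expected oscillating factor and show, by an integration by parts, that every derivative of the quotient is bounded uniformly in $h$. The expansion of the resonant state follows by iteration, and the constant in the projection reduces to a Gaussian integral. No resolvent estimate is needed. A polynomial bound on the resolvent is obtained afterwards from the same computation.
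\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper deals with the residue of the resolvent of $P=-h^2\Delta+V(x)$ at the resonances created by a non-degenerate maximum $E_0$ of the potential. We show that its semiclassical asymptotics follow from an elementary energy estimate and the usual propagation of singularities.

The position of these barrier-top resonances was found by Briet, Combes and Duclos \cite{BCD} and by Sj\"ostrand \cite{Sj}. In a disc of size $h$ around $E_0$ they are, up to $o(h)$, the eigenvalues of a complex harmonic oscillator. This localization serves to define the resonance $z_\alpha$ under study, and we recall it in Section~\ref{s2}. It is the only result specific to barrier-top resonances that enters our proof.

The generalized spectral projection at a resonance $z$ is the operator
\begin{equation}\label{proj}
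\Pi_z=-\frac1{2i\pi}\oint(P-z')^{-1}\,dz' : L^2_{\rm comp}(\R^n)\longrightarrow L^2_{\rm loc}(\R^n),
\end{equation}
where the meromorphically continued resolvent is integrated over a small positive circle around $z$. For shape resonances, it was analyzed by Helffer and Sj\"ostrand \cite{HS}. For barrier-top resonances, Bony, Fujii\'e, Ramond and Zerzeri \cite[Theorem 4.1]{BFRZ11} proved that $\Pi_{z_\alpha}=c\,(\,\cdot\,,\overline f)f$, with an explicit constant $c(h)$ and a WKB function $f$. They deduced from this the residue of the scattering amplitude. Their proof starts with a resolvent estimate, which requires a Fourier integral operator, three weights and a calculus with two small parameters. The resolvent is then computed on test functions attached to special trajectories, by means of the solution of the microlocal Cauchy problem at a hyperbolic fixed point \cite{BFRZ07}.

A more direct approach to the resonant states appears in the later paper \cite{BFRZ19}, which is the closest to ours. Following an idea of Hassell, Melrose and Vasy \cite{HMV}, the equation is commuted there with pseudodifferential operators vanishing on the outgoing manifold. The resulting system is inverted with the help of escape functions, one of them of logarithmic size. This shows that a resonant state has the form $ae^{i\varphi_+/h}$ with $a\in S(h^{-M})$ for some $M$, and it is noted that an expansion of $a$ can then be drawn from the transport equation. The constant $c$ is not considered in that work.

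In Section~\ref{s3}, we prove the full statement of \cite[Theorem 4.1]{BFRZ11}. The distorted operator is equal to its transpose, so its spectral projection is determined by an eigenfunction $u$ and the number $\int u^2$, a normalization which goes back to Zel'dovich \cite{Ze}. This route is mentioned as a possibility in \cite[Section 4]{BFRZ11}, together with its difficulties: one has to find $u$, to control the integral at infinity, and to handle an amplitude which vanishes at the stationary point. For the first one, we work directly with $a=e^{-i\varphi_+/h}u$, which solves
\begin{equation*}
\big(2\nabla\varphi_+\cdot\nabla+\Delta\varphi_+-ih\Delta\big)a=\zeta a
\end{equation*}
near the maximum. The vector field is expanding, so each differentiation adds a positive term to the energy identity. The operator $ih\Delta$ commutes with the derivatives and contributes only to the flux, and the total flux has the good sign because $u$ is outgoing. This bounds $a$ in $C^\infty$, with no loss of powers of $h$. The second difficulty disappears when the angle of distortion is kept fixed. The third one is solved by counting $h$ as a monomial of degree two.

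The commutation is the one of \cite{HMV,BFRZ19}, carried out with ordinary derivatives in the $x$-space. In this form, it resembles the redshift argument of Dafermos and Rodnianski \cite{DR}, as applied to quasinormal modes by Warnick \cite{Wa}. The idea of regarding the Laplacian as a perturbation of a transport operator, after conjugation, is also central in the work of Dang and Rivi\`ere \cite{DaRi} on the Witten Laplacian.

The resolvent estimate, which comes first in \cite{BFRZ11}, is here a by-product. We derive it, for a fixed angle of distortion, in Section~\ref{s4}.

\section{Assumptions and resonances}\label{s2}

Let $P=-h^2\Delta+V(x)$ on $L^2(\R^n)$, $n\geq1$. We write $p(x,\xi)=\xi^2+V(x)$ for its symbol, $H_p=2\xi\cdot\partial_x-\nabla V\cdot\partial_\xi$ for the Hamiltonian vector field, and $B_s$ for the ball $\{x\in\R^n;\ |x|<s\}$. The hypotheses are those of \cite{BFRZ11}.
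\begin{itemize}
\item[(H1)] The potential $V$ is real on $\R^n$ and holomorphic in $\CS=\{x\in\C^n;\ |\im x|\leq\delta\langle x\rangle\}$ for some $\delta>0$. It tends to $0$ at infinity in $\CS$.
\item[(H2)] Near the origin, $V(x)=E_0-\sum_j\lambda_j^2x_j^2/4+\CO(x^3)$ with $E_0>0$ and $0<\lambda_1\leq\dots\leq\lambda_n$.
\item[(H3)] The only trapped point of $H_p$ in $p^{-1}(E_0)$ is $(0,0)$.
\end{itemize}
Let $\Lambda_\pm$ be the set of points whose trajectory tends to $(0,0)$ as $t\to\mp\infty$. These two sets are exchanged by $\xi\mapsto-\xi$, and (H3) gives $\Lambda_+\cap\Lambda_-=\{(0,0)\}$. By the unstable manifold theorem, the points whose backward trajectory stays in a small neighborhood of $(0,0)$ lie on the graph $\{\xi=\nabla\varphi_+(x)\}$ of a smooth real function such that
\begin{equation}\label{eik}
|\nabla\varphi_+|^2+V=E_0,\qquad\varphi_+(x)=\sum_{j=1}^n\frac{\lambda_j}4x_j^2+\CO(x^3).
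\end{equation}

We define the resonances with a radial distortion. From (H1) and the Cauchy inequalities, there is $R_0>0$ such that
\begin{equation}\label{small}
|V(x+itx)|+|x|\,|\nabla V(x+itx)|\leq E_0/4\qquad\text{for }x\in\R^n,\ |x|\geq R_0,\ 0\leq t\leq\delta/2.
\end{equation}
Let $g\in C^\infty(\R)$ be non-decreasing, with $g=0$ on $]-\infty,1]$, $g>0$ on $]1,+\infty[$ and $g=1$ on $[2,+\infty[$. For $R\geq R_0$, we set $F(x)=g(|x|/R)x$. The matrix $dF(x)$ is symmetric, bounded uniformly in $x$ and $R$, and $dF(x)\geq g(|x|/R)$. We fix a small $\theta\in\,]0,\delta/2]$, independent of $h$ and $R$, with $\theta\|dF\|_\infty\leq1/3$. For small real $\mu$, let $U_\mu v(x)=\det(1+\mu\,dF(x))^{1/2}v(x+\mu F(x))$. The distorted operator $P_\theta$ is the analytic continuation of $U_\mu PU_\mu^{-1}$ to $\mu=i\theta$. It coincides with $P$ in $B_R$, and its principal symbol is
\begin{equation*}
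p_\theta(x,\xi)=\xi\cdot(1+i\theta\,dF(x))^{-2}\xi+V(x+i\theta F(x)).
\end{equation*}

The following facts are classical (see \cite{Hu,HM}). For $z$ in a complex neighborhood of $E_0$ independent of $h$ and $R$, the operator $P_\theta-z:H^2\to L^2$ is Fredholm of index $0$ and has a meromorphic inverse. The poles are the resonances, and their set is denoted by $\Res(P)$. The multiplicity of a resonance $z$ is the rank of the Riesz projection $\Pi_{z,\theta}$ of $P_\theta$. Neither notion depends on $R$, and
\begin{equation}\label{cut}
\phi(P-z)^{-1}\phi=\phi(P_\theta-z)^{-1}\phi\qquad\text{for }\phi\in C_0^\infty(B_R).
\end{equation}
Moreover, $U_\mu PU_\mu^{-1}$ is real and self-adjoint for real $\mu$. By analytic continuation,
\begin{equation}\label{sym}
\int(P_\theta u)\,v\,dx=\int u\,(P_\theta v)\,dx\qquad\text{for }u,v\in H^2(\R^n).
\end{equation}

For $\alpha\in\N^n$, we put
\begin{equation*}
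\zeta_\alpha=\sum_{j=1}^n\Big(\alpha_j+\frac12\Big)\lambda_j,\qquad z_\alpha^0=E_0-ih\zeta_\alpha,\qquad\Res_0(P)=\{z_\alpha^0;\ \alpha\in\N^n\}.
\end{equation*}
One says that $z_\alpha^0$ is \emph{simple} when $\zeta_\beta\neq\zeta_\alpha$ for all $\beta\neq\alpha$.

\begin{theorem}[Sj\"ostrand \cite{Sj}]\label{sj}\sl
Assume {\rm(H1)--(H3)}, and let $C>0$ be none of the $\zeta_\alpha$. For small $h$, the resonances in the disc $D(E_0,Ch)$, repeated according to their multiplicity, can be labeled $z_\alpha$, $\zeta_\alpha<C$, in such a way that $z_\alpha=z_\alpha^0+o(h)$.
\end{theorem}

In particular, $z_\alpha$ has multiplicity one when $z_\alpha^0$ is simple.

We now fix the microlocal notations. The parameter $h$ runs over a set which accumulates at $0$, all the estimates hold for $h$ small enough, and the constants may depend on $R$. We denote by $(u,v)=\int u\overline v\,dx$ and $\|u\|$ the scalar product and the norm of $L^2(\R^n)$, and by $\CF_h$ the unitary semiclassical Fourier transform. For $\psi\in C_0^\infty(T^*\R^n)$, we set
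\begin{equation*}
\Op(\psi)u(x)=(2\pi h)^{-n/2}\int e^{ix\cdot\xi/h}\psi(x,\xi)\CF_hu(\xi)\,d\xi.
\end{equation*}
A family $u$, bounded in $L^2_{\rm loc}$, vanishes microlocally near $\rho$ if, for some $\psi$ with $\psi(\rho)\neq0$, we have $\Op(\psi)\phi u=\CO(h^\infty)$ in $L^2$ for all $\phi\in C_0^\infty(\R^n)$. The other points form the microsupport $\MS(u)$. We shall use two textbook estimates: the first is given by the elliptic parametrix (see \cite[Chapter 8]{DS}), and the second is the propagation of singularities \cite[Theorem E.47]{DZ}.

\begin{proposition}\label{std}\sl
Suppose that $z\to E\in\R$, $\im z=\CO(h)$, $\|u\|=1$ and $\|(P_\theta-z)u\|=\CO(h^\infty)$.

$i)$ If $|p_\theta-E|\gtrsim\langle\xi\rangle^2$ outside a compact set, then $u=\Op(\psi)u+\CO(h^\infty)$ in $H^2$ for every $\psi\in C_0^\infty(T^*\R^n)$ equal to $1$ near $p_\theta^{-1}(E)$.

$ii)$ Let $\rho'=\exp(-tH_{\re p_\theta})(\rho)$ with $t\geq0$, and suppose that $\im p_\theta\leq0$ near the arc of trajectory from $\rho'$ to $\rho$. If $\psi'\in C_0^\infty(T^*\R^n)$ and $\psi'(\rho')\neq0$, then
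\begin{equation*}
\|\Op(\psi)u\|\lesssim\|\Op(\psi')u\|+\CO(h^\infty)
\end{equation*}
for every $\psi$ supported close enough to $\rho$.
\end{proposition}

The estimate in $ii)$ is uniform in $z$, since $\re z$ drops out of the commutator argument and $\im z$ is a bounded subprincipal term.

The paper continues as follows. Section~\ref{s3} contains the statement and the proof of the main theorem. Section~\ref{s4}, on which that proof does not depend, gives the resolvent estimate. A classical lemma on transport equations is proved in Appendix~\ref{app}.

\section{Spectral projection}\label{s3}

The aim of this section is to prove the following result, which is Theorem 4.1 of \cite{BFRZ11}.

\begin{theorem}[Asymptotics of the spectral projection]\label{main}\sl
Assume {\rm(H1)--(H3)} and suppose that $z_\alpha^0$ is simple. For small $h$, the operator \eqref{proj} at $z=z_\alpha$ is
\begin{equation}\label{const}
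\Pi_{z_\alpha}=c\,(\,\cdot\,,\overline f)f,\qquad
c(h)=h^{-|\alpha|-\frac n2}\,\frac{e^{-i\frac\pi2(|\alpha|+\frac n2)}}{\alpha!\,(2\pi)^{\frac n2}}\prod_{j=1}^n\lambda_j^{\alpha_j+\frac12},
\end{equation}
where $f(x,h)$ is a smooth function on $\R^n$ with these properties.

$i)$ We have $\|\phi f\|\lesssim1$ for each $\phi\in C_0^\infty(\R^n)$.

$ii)$ We have $(P-z_\alpha)f=0$.

$iii)$ We have $\MS(f)\subset\Lambda_+$. In particular, $f$ vanishes microlocally near every $(x,\xi)$ such that $|x|>R_0$ and $x\cdot\xi<0$.

$iv)$ On a fixed ball around $0$, we have $f=d(x,h)e^{i\varphi_+(x)/h}$, where
\begin{equation*}
d(x,h)\sim\sum_{j\geq0}d_j(x)h^j\ \text{ in }C^\infty\qquad\text{and}\qquad d_0(x)=x^\alpha+\CO(x^{|\alpha|+1}).
\end{equation*}
\end{theorem}

The proof goes as follows. An eigenfunction $u$ of $P_\theta$ is microlocalized on $\Lambda_+$ and is not small near $0$. The energy estimate then bounds its amplitude in $C^\infty$; this is the main step. Next we expand the amplitude, and finally we compute $\int u^2$.

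In view of Section~\ref{s4}, the first two steps are written for families $(u,z)$ such that
\begin{equation}\label{quasi}
\|u\|=1,\qquad(P_\theta-z)u=\CO(h^\infty)\text{ in every }H^k,\qquad z\to E_0,\qquad\im z=\CO(h).
\end{equation}
For Theorem~\ref{main}, one only needs the case $z=z_\alpha$, $(P_\theta-z)u=0$.

\subsection{Microlocalization of the resonant state}\label{s31}

If $0\leq\theta s\leq1/3$, the number $(1+i\theta s)^{-2}$ has modulus at most $1$, real part at least $1/2$ and imaginary part at most $-\theta s$. Diagonalizing $dF$ and using \eqref{small}, we get
\begin{equation}\label{sign}
\im p_\theta\leq-\theta g(|x|/R)\,(\xi^2-E_0/4),\qquad\re p_\theta\geq\xi^2/2-C,
\end{equation}
everywhere, and $|p_\theta|\leq\xi^2+E_0/4$ for $|x|\geq R$. Consequently, for $E>E_0/2$,
\begin{equation*}
p_\theta^{-1}(E)=\Sigma_E:=\{(x,\xi);\ p(x,\xi)=E,\ |x|\leq R\},
\end{equation*}
and $|p_\theta-E|\gtrsim\langle\xi\rangle^2$ outside a compact set. Furthermore, $\im p_\theta\leq0$ in the open set $\CU=\{|x|<R\}\cup\{\xi^2>E_0/4\}$, which contains $\Sigma_E$, and $H_{\re p_\theta}=H_p$ on $\Sigma_E$.

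Let $\Gamma$ be the compact set of points whose backward $H_p$-trajectory stays in $\Sigma_{E_0}$. The limit set of such a trajectory consists of trapped points, so $\Gamma\subset\Lambda_+$ by (H3). Moreover,
\begin{equation}\label{graph}
\xi=\nabla\varphi_+(x)\qquad\text{for }(x,\xi)\in\Gamma\text{ with $x$ small}.
\end{equation}
Indeed, otherwise there are points of $\Gamma$ tending to $(0,0)$ whose backward trajectories leave a fixed small closed ball $\Omega$ around $(0,0)$. They first reach $\partial\Omega$ at points $\rho_k\in\Gamma$, after times which tend to infinity. A limit point of the $\rho_k$ belongs to $\Gamma\cap\partial\Omega$ and its forward trajectory stays in $\Omega$, which contradicts (H3).

The next lemma is of a standard type (compare with \cite[Theorem 2]{BM}).

\begin{lemma}\label{loc}\sl
Assume \eqref{quasi}. If $\psi\in C_0^\infty(T^*\R^n)$ equals $1$ near $\Gamma$, then $u=\Op(\psi)u+\CO(h^\infty)$ in every $H^k$. Moreover, $\|u\|_{L^2(B_r)}\gtrsim1$ for each $r>0$.
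\end{lemma}

\begin{proof}
By Proposition~\ref{std} $i)$, $u$ is $\CO(h^\infty)$ outside any neighborhood of $\Sigma_{E_0}$. Let $\rho\in\Sigma_{E_0}\setminus\Gamma$. Its backward trajectory for $H_{\re p_\theta}$ leaves $\Sigma_{E_0}$. Stopping shortly after the first exit, we obtain an arc in $\CU$ which ends at a point $\rho'\notin\Sigma_{E_0}$. Proposition~\ref{std} $ii)$ gives $\rho\notin\MS(u)$. This proves the first assertion in $L^2$. It holds in $H^k$ by interpolation, since $\|u\|_{H^k}\lesssim h^{-k}$ for all $k$ by elliptic regularity.

If $\rho\in\Gamma$, its backward trajectory stays in $\CU$ and reaches a point above $B_r$. Thus $\|\Op(\psi)u\|\lesssim\|u\|_{L^2(B_r)}+\CO(h^\infty)$ for $\psi$ supported near $\rho$. A finite partition of unity near $\Gamma$ yields $1=\|u\|\lesssim\|u\|_{L^2(B_r)}+\CO(h^\infty)$.
\end{proof}

\subsection{Regularity of the amplitude}\label{s32}

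Let $\nu=\lambda_1/2$ and $X=2\nabla\varphi_+$. We fix $0<r<R_0/3$ so small that \eqref{eik} and \eqref{graph} hold in $B_{3r}$, together with
\begin{equation}\label{expand}
dX(x)=2\varphi_+''(x)\geq\nu,\qquad\text{and hence}\qquad x\cdot X(x)\geq\nu|x|^2.
\end{equation}
In this ball, we define
\begin{equation*}
a=e^{-i\varphi_+/h}u,\qquad\zeta=i(z-E_0)/h,\qquad L=X\cdot\nabla+\tfrac12\operatorname{div}X.
\end{equation*}
The eikonal equation gives $e^{-i\varphi_+/h}(P-z)e^{i\varphi_+/h}=-ih(L-ih\Delta-\zeta)$. Thus, under \eqref{quasi}, $\re\zeta$ is bounded and
\begin{equation}\label{amp}
(L-ih\Delta-\zeta)a=\CO(h^\infty)\qquad\text{in }C^\infty(\overline{B_{2r}}).
\end{equation}

\begin{proposition}\label{reg}\sl
Assume \eqref{quasi}. Then $a$ is bounded in $C^\infty(\overline{B_r})$, uniformly in $h$.
\end{proposition}

\begin{proof}
Let $\chi\in C_0^\infty(]r,2r[;\R)$ satisfy $\int\chi^2=1$. We also write $\chi$ for $\chi(|x|)$, and we put $\omega=x/|x|$. The weight
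\begin{equation*}
w(x)=\int_{|x|}^{+\infty}\chi(s)^2\,ds
\end{equation*}
equals $1$ in $B_r$, is supported in $B_{2r}$, and satisfies $\nabla w=-\chi^2\omega$. We denote by $(\cdot,\cdot)_w$ and $\|\cdot\|_w$ the scalar product and the norm of $L^2(w\,dx)$.

$\bullet$ \emph{The flux is outgoing.} For any smooth function $v$, an integration by parts gives
\begin{equation}\label{flux}
2\re\big((L-ih\Delta)v,v\big)_w=\int(\omega\cdot X)|\chi v|^2\,dx+2\im\int\omega\cdot h\nabla(\chi v)\,\overline{\chi v}\,dx.
\end{equation}
In the last term, we have moved $\chi$ under the derivative, which is allowed because $\chi\nabla\chi\,|v|^2$ is real. By \eqref{expand}, the right hand side is at least $\nu r\|\chi v\|^2-2\|h\nabla(\chi v)\|\,\|\chi v\|$.

Take $v=\partial^\beta a$ and $\varepsilon=\nu r/2$. Thanks to \eqref{graph}, we can apply Lemma~\ref{loc} with a function $\psi$ supported, above $B_{2r}$, in $\{|\xi-\nabla\varphi_+(x)|\leq\varepsilon/2\}$. Modulo $\CO(h^\infty)$ in every $H^k$, we then have
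\begin{equation*}
\chi v(x)=\int e^{i(x\cdot\xi-\varphi_+(x))/h}\,b(x,\xi,h)\,\CF_hu(\xi)\,d\xi,
\end{equation*}
where $b$ is supported in a compact part of that set and is $\CO(h^{-|\beta|-n/2})$ with all its derivatives. Non-stationary phase in $x$ shows that the transform $\CF_h$ of this integral is $\CO((h/|\eta|)^\infty)$ at frequencies $|\eta|\geq\varepsilon$. Plancherel's formula gives $\|h\nabla(\chi v)\|\leq\varepsilon\|\chi v\|+\CO(h^\infty)$. Since $\|\chi v\|$ is polynomially bounded, \eqref{flux} becomes
\begin{equation}\label{pos}
\re\big((L-ih\Delta)\partial^\beta a,\partial^\beta a\big)_w\geq-\CO(h^\infty)\qquad\text{for each }\beta\in\N^n.
\end{equation}

$\bullet$ \emph{Each derivative gains $\nu$.} Let $\nabla^ma$ be the tensor $(\partial_{j_1}\cdots\partial_{j_m}a)_{1\leq j_1,\dots,j_m\leq n}$. As $\Delta$ commutes with the derivatives, \eqref{amp} and the Leibniz rule give, pointwise in $B_{2r}$,
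\begin{equation*}
(L-ih\Delta)\nabla^ma+(M-\zeta)\nabla^ma=\CO\Big(\sum_{k<m}|\nabla^ka|\Big)+\CO(h^\infty).
\end{equation*}
Here $M(x)$ is the sum of the $m$ operators $1\otimes\dots\otimes dX(x)\otimes\dots\otimes1$. It is symmetric, and $M\geq m\nu$ by \eqref{expand}. Let $m$ be any integer such that $m\nu\geq1+\sup_h\re\zeta$. We take the scalar product with $\nabla^ma$ in $L^2(w\,dx)$ and keep the real part. From \eqref{pos} and the Cauchy--Schwarz inequality,
\begin{equation}\label{top}
\|\nabla^ma\|_w^2\leq C_m\sum_{k<m}\|\nabla^ka\|_w^2+\CO(h^\infty).
\end{equation}

$\bullet$ \emph{Lower order terms.} The interpolation inequality on a ball reads
\begin{equation*}
C_m\sum_{k<m}\|\nabla^ka\|_{L^2(B_s)}^2\leq\frac12\|\nabla^ma\|_{L^2(B_s)}^2+C_m'\|a\|_{L^2(B_s)}^2,
\end{equation*}
and, by dilation, $C_m'$ can be chosen independent of $s\in[r,2r]$. Since $\|\cdot\|_w^2=\int\chi(s)^2\|\cdot\|_{L^2(B_s)}^2\,ds$, the same inequality holds for the norm $\|\cdot\|_w$. Inserting it in \eqref{top}, we obtain
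\begin{equation*}
\|\nabla^ma\|_{L^2(B_r)}^2\leq\|\nabla^ma\|_w^2\leq2C_m'\|a\|_w^2+\CO(h^\infty)\lesssim1.
\end{equation*}
This holds for all large $m$, and the Sobolev embedding finishes the proof.
\end{proof}

\subsection{Expansion of the amplitude}\label{s33}

In the rest of Section~\ref{s3}, $z_\alpha^0$ is simple. Let $\CE$ be the Fr\'echet space $C^\infty(\overline{B_r})$ and $\CE^0=\{b\in\CE;\ \partial^\alpha b(0)=0\}$. By Lemma~\ref{transport}, there is $d_0\in\CE$ with $Ld_0=\zeta_\alpha d_0$ and $d_0=x^\alpha+\CO(x^{|\alpha|+1})$, and the $h$-independent map
\begin{equation}\label{G}
\CG:\CE^0\times\C\longrightarrow\CE,\qquad\CG(b,\eta)=(L-\zeta_\alpha)b-\eta d_0,
\end{equation}
has a continuous inverse.

\begin{proposition}\label{exp}\sl
Let $u$ be an eigenfunction of $P_\theta$ with eigenvalue $z=z_\alpha^0+o(h)$. For small $h$, it can be normalized by $\partial^\alpha a(0)=\alpha!$. We then have $1\lesssim\|u\|\lesssim1$ and
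\begin{equation*}
a\sim d_0+\sum_{j\geq1}b_jh^j\ \text{ in }\CE,\qquad\zeta\sim\zeta_\alpha+\sum_{j\geq1}\eta_jh^j,
\end{equation*}
with coefficients which do not depend on the choice of $(u,z)$.
\end{proposition}

\begin{proof}
Start from $\|u\|=1$, so that $a$ is bounded in $\CE$ by Proposition~\ref{reg}. Write $\eta=\zeta-\zeta_\alpha=o(1)$ and $a=\sigma d_0+b$, with $\sigma\in\C$ bounded and $b\in\CE^0$. The right hand side of \eqref{amp} is now $0$, so
\begin{equation*}
\CG(b,0)=(L-\zeta_\alpha)a=\eta a+ih\Delta a\longrightarrow0\qquad\text{in }\CE.
\end{equation*}
Hence $b\to0$ in $\CE$, and the lower bound of Lemma~\ref{loc} forces $|\sigma|\gtrsim1$. We divide $u$ by $\sigma$ and keep the same notations. Then $a=d_0+b$ with $b\to0$, and the equation reads
\begin{equation}\label{fix}
(b,\eta)=\CG^{-1}\big(\eta b+ih\Delta(d_0+b)\big).
\end{equation}
The second component gives $|\eta|\leq o(1)|\eta|+\CO(h)$, that is $\eta=\CO(h)$. The first one then gives $b=\CO(h)$ in $\CE$. Suppose that $(b,\eta)$ is a polynomial in $h$ without constant term modulo $\CO(h^N)$, for some $N\geq1$. Then the right hand side of \eqref{fix} is such a polynomial modulo $\CO(h^{N+1})$, and its coefficients are determined by the previous ones. The result follows by induction.
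\end{proof}

\subsection{Calculation of $(u,\overline u)$}\label{s34}

\begin{lemma}\label{square}\sl
With $u$ normalized as in Proposition~\ref{exp} and $c(h)$ given by \eqref{const}, we have
\begin{equation*}
\gamma(h):=c(h)\int_{\R^n}u^2\,dx\sim1+\gamma_1h+\gamma_2h^2+\cdots.
\end{equation*}
\end{lemma}

\begin{proof}
$\bullet$ \emph{Reduction to the origin.} By Lemma~\ref{loc}, $u$ is $\CO(h^\infty)$ in $L^2(\R^n)$ outside any neighborhood of the compact set $\Gamma\subset\Lambda_+$. The same is true for $\overline u$ and the image of $\Gamma$ under $\xi\mapsto-\xi$, which lies in $\Lambda_-$. These two sets meet only at $(0,0)$. Therefore, if $\phi\in C_0^\infty(B_r)$ equals $1$ near $0$, we have $((1-\phi)u,\overline u)=\CO(h^\infty)$ and
\begin{equation*}
\int u^2\,dx=\int e^{2i\varphi_+/h}a^2\phi\,dx+\CO(h^\infty).
\end{equation*}
The Morse lemma provides a local diffeomorphism $\kappa(x)=x+\CO(x^2)$ with $2\varphi_+\circ\kappa=\frac12\sum_j\lambda_jx_j^2$. We take $\phi$ with small support and set
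\begin{equation*}
A=(a\circ\kappa)^2\det d\kappa,\qquad T=\frac{ih}2\sum_{j=1}^n\lambda_j^{-1}\partial_j^2.
\end{equation*}
The stationary phase formula for a quadratic phase gives
\begin{equation}\label{stat}
\int u^2\,dx\sim(2\pi h)^{\frac n2}e^{i\frac{n\pi}4}\prod_{j=1}^n\lambda_j^{-\frac12}\ (e^TA)\big|_{x=0},
\end{equation}
where the last factor is understood as a formal series in integer powers of $h$.

$\bullet$ \emph{The leading part of $a$.} We identify $a$ and $A$ with their formal series in $(x,h)$, and give the monomial $x^\beta h^k$ the weight $|\beta|+2k$. The operators $T$, $h\Delta$ and $L_0=\sum_j\lambda_j(x_j\partial_j+\frac12)$ preserve the weight, whereas $L-L_0$ and $\zeta-\zeta_\alpha$ increase it. So the non-zero homogeneous part $q$ of $a$ of lowest weight satisfies
\begin{equation*}
(L_0-ih\Delta-\zeta_\alpha)q=0.
\end{equation*}
Since $[T,L_0]=ih\Delta$ commutes with $T$, we have $e^T(L_0-ih\Delta)=L_0e^T$ on polynomials. Thus $L_0e^Tq=\zeta_\alpha e^Tq$. But $L_0x^\beta=\zeta_\beta x^\beta$ and $z_\alpha^0$ is simple, so $e^Tq$ is a multiple of $h^kx^\alpha$ for some $k\geq0$, and $q$ has weight $|\alpha|+2k$. On the other hand, $a$ contains the monomial $x^\alpha$ with coefficient $1$. It follows that $k=0$ and
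\begin{equation*}
q=e^{-T}x^\alpha.
\end{equation*}

$\bullet$ \emph{The Gaussian integral.} We now know that $A$ is the sum of $q^2$ and of terms of weight larger than $2|\alpha|$. A term of weight $\ell$ contributes a multiple of $h^{\ell/2}$ to $(e^TA)|_{x=0}$ if $\ell$ is even, and nothing if $\ell$ is odd. Hence
\begin{equation*}
(e^TA)\big|_{x=0}=(e^Tq^2)\big|_{x=0}+\CO(h^{|\alpha|+1}).
\end{equation*}
Put $Q(s,t)=ih\sum_js_jt_j/\lambda_j$. Then $e^{\pm T}e^{s\cdot x}=e^{s\cdot x\pm Q(s,s)/2}$, and so
\begin{equation*}
e^T\big(e^{-T}e^{s\cdot x}\cdot e^{-T}e^{t\cdot x}\big)\big|_{x=0}=e^{Q(s,t)}.
\end{equation*}
Applying $\partial_s^\alpha\partial_t^\alpha$ at $s=t=0$, we find $(e^Tq^2)|_{x=0}=\alpha!\prod_j(ih/\lambda_j)^{\alpha_j}$. The leading term of \eqref{stat} is therefore exactly $1/c(h)$.
\end{proof}

\subsection{End of the proof of Theorem~\ref{main}}

Let $R\geq R_0$. The projection $\Pi_{z_\alpha,\theta}$ has rank one by Theorem~\ref{sj}, and it is equal to its transpose by \eqref{sym}. It can thus be written
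\begin{equation*}
\Pi_{z_\alpha,\theta}=c\,(\,\cdot\,,\overline{f_R})f_R,
\end{equation*}
where $f_R$ is an eigenfunction of $P_\theta$ with $c\int f_R^2\,dx=1$. This condition determines $f_R$ up to sign. For $R=R_0$, Lemma~\ref{square} allows us to take $f_{R_0}=\gamma(h)^{-1/2}u$, with the square root close to $1$. By Proposition~\ref{exp}, this function satisfies $iv)$ on $B_r$.

From \eqref{cut}, the kernel of $\Pi_{z_\alpha}$ on $B_R\times B_R$ is $c\,f_R(x)f_R(y)$. Hence $f_R=\pm f_{R'}$ on $B_R$ for $R\leq R'$. As $f_{R_0}$ is not identically zero on $B_r$, we can choose the signs so that all the $f_R$ agree on $B_r$. They then define a function $f$ on $\R^n$, equal to $f_R$ on $B_R$, which satisfies \eqref{const}, $ii)$ and $iv)$.

For each fixed $R$, Lemma~\ref{loc} applied to $f_R/\|f_R\|$ gives $\|f_R\|\lesssim\|f\|_{L^2(B_r)}\lesssim1$ and $\MS(f_R)\subset\Lambda_+$. This proves $i)$ and the first part of $iii)$. Finally, \eqref{small} shows that $H_p(x\cdot\xi)=2\xi^2-x\cdot\nabla V>0$ on $p^{-1}(E_0)\cap\{|x|\geq R_0\}$. Since $H_p(x^2)=4x\cdot\xi$, the function $|x|$ keeps increasing along the backward trajectory of a point of $p^{-1}(E_0)$ with $|x|>R_0$ and $x\cdot\xi<0$. Such a point is not in $\Lambda_+$, and the theorem is proved. \qed

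\begin{remark}\rm
From Theorem~\ref{sj}, we really need only the existence of a resonance $z_\alpha^0+o(h)$. Indeed, let $u_1,u_2$ be eigenfunctions with eigenvalues of this form, normalized as in Proposition~\ref{exp}. Their amplitudes have the same expansion, so the proof of Lemma~\ref{square} gives $\int u_1u_2\neq0$, and the two eigenvalues coincide by \eqref{sym}. The eigenspace is a line, because no eigenfunction has $\partial^\alpha a(0)=0$. There is no Jordan block either, since $u=(P_\theta-z)v$ would imply $\int u^2=0$.

Besides, we have used the analyticity of $V$ only for $|x|\geq R_0$. When $V$ is smooth, and analytic only at infinity, \cite[Theorem 2.1]{BFRZ19} states that $\Res(P)$ and $\Res_0(P)$ are at distance $o(h)$ from each other in $D(E_0,Ch)$, without information on the multiplicities. Thus a simple $z_\alpha^0$ carries exactly one resonance, of multiplicity one, and Theorem~\ref{main} holds for such potentials too.
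\end{remark}

\section{Resolvent estimate}\label{s4}

Here we show that Proposition~\ref{reg} also controls the resolvent. The next statement is the analogue of \cite[Theorem 3.1]{BFRZ11} for our fixed angle $\theta$, the angle being of order $h|\ln h|$ in that paper. By \eqref{cut}, it gives the same bound on the cut-off resolvent. We argue by contradiction, as in \cite[Section 8]{BFRZ18}.

\begin{theorem}[Resolvent estimate]\label{res}\sl
Assume {\rm(H1)--(H3)} and fix $R\geq R_0$. There is $\varepsilon>0$ such that the following holds for all $C,\tau>0$, for some $K>0$, and for $h$ small enough. If $z\in[E_0-\varepsilon,E_0+\varepsilon]+i[-Ch,Ch]$, then

$i)$ $P_\theta-z$ is invertible and $\|(P_\theta-z)^{-1}\|\leq h^{-K}$, provided that $\dist(z,\Res_0(P))\geq\tau h$;

$ii)$ $\|(P_\theta-z)^{-1}\|\leq h^{-K}\prod_\beta|z-z_\beta|^{-1}$, where the product runs over the resonances in $D(E_0,2Ch)$, repeated according to their multiplicity.
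\end{theorem}

\begin{proof}
By (H3) and compactness, a complete trajectory contained in $\Sigma_E$ stays close to $(0,0)$ when $E$ is close to $E_0$. As $H_p(x\cdot\xi)\gtrsim x^2+\xi^2$ near $(0,0)$, this forces $E=E_0$. We can thus choose a small $\varepsilon$ such that every backward trajectory leaves $\Sigma_E$ when $0<|E-E_0|\leq\varepsilon$.

Suppose that $i)$ fails for every $K$. Since the index is $0$, there are, along a sequence $h\to0$, points $z$ as in $i)$ with $z\to E\in[E_0-\varepsilon,E_0+\varepsilon]$, and functions $u$ with $\|u\|=1$ and $\|(P_\theta-z)u\|=\CO(h^\infty)$. Using Proposition~\ref{std} $i)$, we replace $u$ by $\Op(\psi)u$, normalized. Then $(P_\theta-z)u$ is polynomially bounded in every $H^k$, hence $\CO(h^\infty)$ in every $H^k$ by interpolation.

If $E\neq E_0$, the first part of the proof of Lemma~\ref{loc} applies to all the points of $\Sigma_E$ and gives $u=\CO(h^\infty)$, which is absurd. If $E=E_0$, then \eqref{quasi} holds. So $a$ is bounded in $\CE$ and $\|a\|_{L^2(B_r)}\gtrsim1$, and \eqref{amp} shows that $\zeta$ is bounded. Along a subsequence, $a\to a_\infty\neq0$ in $\CE$ and $\zeta\to\zeta_\infty$, with $La_\infty=\zeta_\infty a_\infty$. But $|\zeta_\infty-\zeta_\beta|\geq\tau$ for all $\beta$, which contradicts Lemma~\ref{transport} $i)$.

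For $ii)$, we use $i)$ with $2C$ in place of $C$ and with a small $\tau$. The discs $D(z^0_{\beta},\tau h)$ which meet the strip $|\im z|\leq Ch$ are then contained in $D(E_0,2Ch)$, and $i)$ applies on their boundaries. The function $\prod_\beta(z-z_\beta)\,(P_\theta-z)^{-1}$ is holomorphic in these discs, because the order of a pole does not exceed its multiplicity. It is bounded by $h^{-K}$ wherever $i)$ applies, and thus also in the discs by the maximum principle.
\end{proof}

\appendix

\section{The transport equation}\label{app}

This appendix contains the properties of $L$ on $\CE=C^\infty(\overline{B_r})$ used above. They do not involve $h$ and are familiar from the WKB construction at the bottom of a well (see \cite[Chapter 3]{DS}).

\begin{lemma}\label{transport}\sl
$i)$ If $\zeta\in\C$ is none of the $\zeta_\beta$, then $L-\zeta$ is bijective on $\CE$.

$ii)$ If $z_\alpha^0$ is simple, there is $d_0\in\CE$ such that $Ld_0=\zeta_\alpha d_0$ and $d_0=x^\alpha+\CO(x^{|\alpha|+1})$. The map $\CG$ defined in \eqref{G} is an isomorphism of Fr\'echet spaces.
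\end{lemma}

\begin{proof}
Let $\CE_N$ be the space of $b\in\CE$ with $b=\CO(x^N)$, which is stable under $L$. We first show that $L-\zeta$ is bijective on $\CE_N$ when $N\nu>\re\zeta$. By \eqref{expand}, the flow $\Phi_t$ of $-X$ maps $\overline{B_r}$ into itself for $t\geq0$, with $|\Phi_t(x)|\leq e^{-\nu t}|x|$ and $\|d\Phi_t\|\leq e^{-\nu t}$. For $|\beta|\geq2$, we have inductively
\begin{equation*}
\partial_t\partial^\beta\Phi_t=-dX(\Phi_t)\,\partial^\beta\Phi_t+\CO(e^{-2\nu t}),
\end{equation*}
so that $\partial^\beta\Phi_t=\CO(e^{-\nu t})$ for all $\beta$. It follows that $v\circ\Phi_t=\CO(e^{-N\nu t})$ in $\CE$ for $v\in\CE_N$. Since $\Delta\varphi_+>0$, it also follows that
\begin{equation*}
J_t=\exp\int_0^t\big(\zeta-(\Delta\varphi_+)\circ\Phi_s\big)\,ds=\CO(e^{t\re\zeta})\qquad\text{in }\CE.
\end{equation*}
The equation $(L-\zeta)b=v$ is equivalent to $\partial_t(J_t\,b\circ\Phi_t)=-J_t\,v\circ\Phi_t$. For $v\in\CE_N$, its unique solution in $\CE_N$ is therefore
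\begin{equation*}
b=\int_0^{+\infty}J_t\,v\circ\Phi_t\,dt,
\end{equation*}
where the integral converges in $\CE$.

The quotient $\CE/\CE_N$ is the space of Taylor polynomials of degree less than $N$. There, $Lx^\beta$ is the sum of $\zeta_\beta x^\beta$ and of terms of higher degree. So $L$ is triangular with diagonal entries $\zeta_\beta$, and $i)$ follows.

Take now $\zeta=\zeta_\alpha$ and $N>|\alpha|$ large. On the quotient, $\zeta_\alpha$ is an algebraically simple eigenvalue, with an eigenvector of the form $x^\alpha+\CO(x^{|\alpha|+1})$. Adding a suitable element of $\CE_N$ to this polynomial, we get $d_0$. In $\CE/\CE_N$, the line $\C d_0$ is the kernel of $L-\zeta_\alpha$, and it is a complement both of the range of $L-\zeta_\alpha$ and of $\CE^0/\CE_N$. Thus $\CG$ induces a bijection from $(\CE^0/\CE_N)\times\C$ onto $\CE/\CE_N$. As it also maps $\CE_N\times\{0\}$ bijectively onto $\CE_N$, it is bijective. Its inverse is continuous by the open mapping theorem.
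\end{proof}

\end{document}
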